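\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{A short proof that there are only finitely many distance-regular graphs with valency at least three, bounded ratio $\mathbf{\frac{k_2}{k}}$ and large diameter}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park, Koolen and Markowsky proved that a bound on $\frac{k_2}{k}$, or even on $\frac{b_2}{c_2}$, leaves only finitely many distance-regular graphs of valency at least three and diameter at least six. They did so by reduction to the Bannai--Ito conjecture. We replace their reduction by a one-page counting argument, which uses no eigenvalues, no diameter bound and no classification result, and which also covers diameter five. In a separate section we give a short proof of the Bannai--Ito conjecture itself.
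\end{abstract}

\section{Introduction}

The following statement was conjectured by Bannai and Ito \cite[p.~237]{bi} and proved by Bang, Dubickas, Koolen and Moulton \cite{bdkm}.

\begin{theorem}\label{BI}
For each $k\geq3$, the number of distance-regular graphs with valency $k$ is finite.
\end{theorem}

Park, Koolen and Markowsky \cite{pkm} showed that, for diameter at least six, a bound on $\frac{k_2}{k}$ or on $\frac{b_2}{c_2}$ can take the place of a fixed valency. We give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{main}
For each positive integer $C$, only finitely many distance-regular graphs with valency $k\geq3$ and diameter $D\geq5$ satisfy $\frac{b_2}{c_2}\leq C$. In particular, only finitely many of them satisfy $\frac{k_2}{k}\leq C$.
\end{theorem}

The second assertion follows from the first because $\frac{b_2}{c_2}\leq\frac{b_1}{c_2}=\frac{k_2}{k}$.

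\medskip
\noindent\textbf{Remark:} The proof in \cite{pkm} bounds the diameter, estimates the second largest eigenvalue and its multiplicity, and applies Godsil's bound on the valency. It treats line graphs, other graphs with $c_2=1$, Terwilliger graphs and graphs with a quadrangle separately, and relies on several structure theorems. The closest later result is due to Koolen and Park \cite{kp}. They proved finiteness for $k\geq 3$, $D\geq3$ and $c_2\geq\varepsilon k$, apart from imprimitive graphs of diameter three and antipodal bipartite graphs of diameter four. Their proof also passes through a diameter bound, followed by a theorem on graphs with $O(k)$ vertices (see \cite[Section 13.1]{dkt}). The case $D=5$, left open in \cite{pkm}, can be deduced from their result and Lemma~\ref{b2} below, so our contribution is the method. As noted in \cite{pkm}, the Hadamard graphs show that Theorem~\ref{main} fails for $D=4$.

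\medskip
We obtain Theorem~\ref{main} from an explicit bound on the valency.

\begin{theorem}\label{valency}
Let $C$ be a positive integer and put $n=4(5C)^5+1$. Every distance-regular graph with diameter $D\geq5$ and $\frac{b_2}{c_2}\leq C$ has valency $k<16^n$.
\end{theorem}

Section 2 fixes notation. In Section 3 we show that $b_2\geq k/5$. In Section 4 we prove Theorem~\ref{valency} from Bessel's inequality and Ramsey's theorem, and deduce Theorem~\ref{main}. A reader who takes Theorem~\ref{BI} as known, as is done in \cite{pkm}, may stop there.

Since $\frac{k_2}{k}<k$, Theorem~\ref{main} contains Theorem~\ref{BI}, so any proof has to quote that theorem or prove it again. To show that no long argument need lie behind the quotation, Section 5 derives Theorem~\ref{BI} from textbook facts by shortening the method of \cite{bdkm}.

\section{Definitions and preliminaries}

Graphs are finite, simple and connected, and our notation follows \cite{bcn}. We write $d(x,y)$ for distance, $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\Gamma(x)=\Gamma_1(x)$. A graph $\Gamma$ of diameter $D$ is \emph{distance-regular} if, whenever $d(x,y)=i$, the numbers $c_i$, $a_i$, $b_i$ of neighbors of $y$ in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$, $\Gamma_{i+1}(x)$ depend only on $i$. Then $c_0=b_D=0$, $c_1=1$, the valency is $k=b_0=a_i+b_i+c_i$, and $k_i=|\Gamma_i(x)|$ satisfies $k_{i+1}=k_ib_i/c_{i+1}$.

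\begin{lemma}[{\cite[Proposition 4.1.6]{bcn}}]\label{pre}
The sequence $(b_i)$ is non-increasing, the sequence $(c_i)$ is non-decreasing, and $b_i\geq c_j$ whenever $i+j\leq D$.
\end{lemma}

We use Ramsey's theorem in the form given by Erd\H{o}s and Szekeres \cite{es}: among any $4^m$ vertices of a graph there are $m$ that form a clique or a coclique.

The remaining facts are needed only in Section 5. A distance-regular graph has $D+1$ distinct eigenvalues. They are the numbers $\theta\in[-k,k]$ for which
\begin{equation}\label{rec}
u_0=1,\qquad c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i\quad(0\leq i\leq D)
\end{equation}
has a solution. The multiplicity of $\theta$ is $|V(\Gamma)|/S(\theta)$, where $S(\theta)=\sum_{i=0}^Dk_iu_i^2$ \cite[Theorem 4.1.4]{bcn}. The characteristic polynomial of $\Gamma$ is monic and integral. Hence $\theta$ is an algebraic integer, and each of its conjugates $\theta'$ is an eigenvalue with $S(\theta')=S(\theta)$.

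Let $h$ be the number of $i\in\{1,\ldots,D-1\}$ with $(c_i,b_i)=(c_1,b_1)$. \emph{Ivanov's bound} \cite[Theorem 5.9.8]{bcn} states that, for $k\geq3$ and $D\geq2$, we have $D\leq F(k)h$, where $F(k)$ depends only on $k$.

Finally, \emph{interlacing} \cite[Theorem 3.3.1]{bcn} gives the following. If $B$ arises from a real symmetric matrix $A$ by deleting $d$ rows and the corresponding columns, then an interval containing $s$ eigenvalues of $B$ contains at least $s-d$ eigenvalues of $A$, counted with multiplicity.

\section{A lower bound on $\mathbf{b_2}$}

The next lemma turns a bound on $\frac{b_2}{c_2}$ into a bound on $\frac{k}{c_2}$. It is an analogue of the well-known inequality $b_1\geq(k+1)/3$ for $D\geq3$. A related use of the triangle inequality appears in Kivva \cite[Section 3.2]{kivva}.

\begin{lemma}\label{b2}
A distance-regular graph with diameter $D\geq5$ satisfies $k\leq5b_2$.
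\end{lemma}

\begin{proof}
Let $x$ and $y$ be adjacent. There are $b_1b_2$ paths of length two from $x$ to $\Gamma_3(y)$, and each vertex of $\Gamma_2(x)\cap\Gamma_3(y)$ is the end of $c_2$ of them. So $|\Gamma_2(x)\cap\Gamma_3(y)|=b_1b_2/c_2=k_2b_2/k$.

Take a shortest path $x_0,x_1,\ldots,x_5$. A vertex at distance two from $x_0$ is at distance at least three from $x_5$, so it lies in $\Gamma_2(x_i)\cap\Gamma_3(x_{i+1})$ for some $0\leq i\leq4$. Therefore $k_2\leq5k_2b_2/k$.
\end{proof}

\section{Distance-regular graphs with a bounded $\mathbf{\frac{b_2}{c_2}}$}

We now show that when $c_2$ is comparable to $k$, the neighborhood of a vertex contains no large clique and no large coclique.

\begin{proposition}\label{equi}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq5$, and put $\rho=k/c_2$. If $2n$ distinct neighbors $x_1,y_1,\ldots,x_n,y_n$ of a vertex $w$ form a clique or a coclique, then $n\leq4\rho^5$.
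\end{proposition}

\begin{proof}
Any two of the $2n$ vertices are at the same distance $j\in\{1,2\}$. We count in two ways the elements of the sets
\[
Z_i=\{z : d(z,x_i)=2,\ d(z,y_i)\geq3\}\qquad(1\leq i\leq n).
\]

\emph{Each $Z_i$ has at least $c_2$ elements.} Choose a neighbor of $x_i$ in $\Gamma_{j+1}(y_i)$. It has $b_{j+1}$ neighbors in $\Gamma_{j+2}(y_i)$, and all of these lie in $Z_i$. As $D\geq5$, Lemma~\ref{pre} gives $b_{j+1}\geq b_3\geq c_2$.

\emph{Each vertex $z$ lies in at most $2\rho^2$ of the sets $Z_i$.} Let $\chi_x$ be the characteristic vector of $\Gamma(x)$, so that $\langle\chi_x,\chi_y\rangle$ is the number of common neighbors of $x$ and $y$. This number is the same for any two of the $2n$ vertices. Hence the vectors $\xi_i=\chi_{x_i}-\chi_{y_i}$ are pairwise orthogonal, and $\|\xi_i\|^2\leq2k$. If $z\in Z_i$, then $\langle\chi_z,\xi_i\rangle=c_2-0=c_2$. So if $z$ lies in $m$ of the sets, Bessel's inequality gives
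\[
k=\|\chi_z\|^2\geq\sum_{i:\,z\in Z_i}\frac{\langle\chi_z,\xi_i\rangle^2}{\|\xi_i\|^2}\geq\frac{mc_2^2}{2k},
\]
that is, $m\leq2\rho^2$.

All the sets $Z_i$ lie in $\Gamma_2(w)\cup\Gamma_3(w)$, which has $k_2+k_3\leq k\rho+k\rho^2\leq2k\rho^2$ elements. Thus $nc_2\leq2k\rho^2\cdot2\rho^2$, and so $n\leq4\rho^5$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{valency} and~\ref{main}]
Let $D\geq5$ and $\frac{b_2}{c_2}\leq C$. By Lemma~\ref{b2} we have $\rho\leq5C$, so $n=4(5C)^5+1>4\rho^5$. By Proposition~\ref{equi}, the $k$ neighbors of a vertex contain no clique or coclique of size $2n$. Ramsey's theorem gives $k<4^{2n}=16^n$, which is Theorem~\ref{valency}. Applying Theorem~\ref{BI} to each valency $3\leq k<16^n$ gives Theorem~\ref{main}.
\end{proof}

\section{Distance-regular graphs with a fixed valency}

This section proves Theorem~\ref{BI}, independently of Sections 3 and 4. The idea of comparing $S(\theta)$ at conjugate eigenvalues is that of Bannai and Ito \cite{bi2}. The bands used below (there called guide intervals), the unimodality of their right ends, and the plan of counting conjugates in a well-chosen interval come from \cite{bdkm} and its predecessors. Case 1 below is contained in \cite[Theorem 1.2]{bkm}. What shortens the proof is that, along a suitable subsequence of graphs, very rough estimates for $S(\theta)$ suffice.

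We begin with a form of the classical discriminant argument of Schur and Fekete.

\begin{lemma}\label{nt}
Fix $k\geq1$. For $n=1,2,\ldots$, let $\Theta_n\subset[-k,k]$ be a finite set of algebraic integers that is closed under conjugation, and suppose $|\Theta_n|\to\infty$. Let $X_n\subseteq\Theta_n$, and suppose that conjugate elements of $X_n$ differ by at most $\varepsilon_n$, where $0<\varepsilon_n<1$ and $\varepsilon_n\to0$. Then $|X_n|=o(|\Theta_n|)$.
\end{lemma}

\begin{proof}
Consider a conjugacy class in $\Theta_n$ with $d$ elements, of which $s$ lie in $X_n$. Its discriminant is a non-zero integer, so $1\leq\varepsilon_n^{s(s-1)}(2k)^{d^2}$. Hence $s\leq1+\eta_nd$, where $\eta_n=\sqrt{\log(2k)/\log(1/\varepsilon_n)}\to0$. Summing over the classes, we see that it suffices to show that there are $o(|\Theta_n|)$ classes. For fixed $M$, there are $O(1)$ classes of size at most $M$, since their minimal polynomials have bounded degree and coefficients. There are at most $|\Theta_n|/M$ other classes, and $M$ is arbitrary.
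\end{proof}

\begin{proof}[Proof of Theorem~\ref{BI}]
Suppose there is an infinite sequence of distinct distance-regular graphs with valency $k\geq3$. Then $D\to\infty$, and $D=O(h)$ by Ivanov's bound. Passing to a subsequence, we may assume that the set of pairs $(c_i,b_i)$, $1\leq i\leq D-1$, is the same for all the graphs. Asymptotic notation refers to this sequence, and all estimates are uniform in the eigenvalue $\theta$.

The indices $i\in\{1,\ldots,D-1\}$ with a given pair $(c_i,b_i)$ are consecutive; we call this set a \emph{run}. The \emph{band} of the run is the interval $[a_i-2\sqrt{b_ic_i},\,r_i]$, where
\[
r_i=a_i+2\sqrt{b_ic_i}=k-\bigl(\sqrt{b_i}-\sqrt{c_i}\bigr)^2.
\]
A point $\theta=a_i+2\sqrt{b_ic_i}\cos\varphi$ of the band has \emph{angle} $\varphi\in[0,\pi]$. Since $1\leq b_i,c_i\leq b_1$, we have $r_i\geq r_1$, with equality only for the pairs $(1,b_1)$ and $(b_1,1)$. These two pairs have the same band, which we call $I$. We call the other runs \emph{inner}, and write $\ell$ for their total length.

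For an eigenvalue $\theta$, put $p_i=p_i(\theta)=\sqrt{k_i}\,u_i$ and $\beta_i=\sqrt{b_{i-1}c_i}\in[1,k]$. Then $S(\theta)=\sum p_i^2$, and (\ref{rec}) becomes
\begin{equation}\label{sym}
\beta_ip_{i-1}+a_ip_i+\beta_{i+1}p_{i+1}=\theta p_i\qquad(0\leq i\leq D),
\end{equation}
with $\beta_0=\beta_{D+1}=0$. Let $T$ be the symmetric tridiagonal matrix of this system. Its eigenvalues are the $D+1$ distinct eigenvalues of $\Gamma$. We need two observations.

\medskip
\noindent\textbf{(A) Growth.} For $1\leq i\leq D-1$, call the passage from $(p_{i-1},p_i)$ to $(p_i,p_{i+1})$ \emph{step $i$}. By (\ref{sym}), each step multiplies the Euclidean norm by at most a constant. Suppose $\theta$ lies in the band of a run, with angle $\varphi$. Then all steps of that run, except the first and last, read $p_{i+1}=2\cos\varphi\,p_i-p_{i-1}$. A product of such steps is a matrix with entries $\pm\sin(j\varphi)/\sin\varphi$, where $0\leq j\leq D$ (take limits if $\sin\varphi=0$). So any number of consecutive steps of the run multiplies the norm by $O(\min\{D,1/\sin\varphi\})$. At most two runs have band $I$, and $(p_0,p_1)$ is bounded. Therefore
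\begin{equation}\label{upper}
S(\theta)\leq e^{O(\ell+1)}\,D\,\min\{D,1/\sin\varphi\}^4\qquad\text{if $\theta\in I$ has angle $\varphi$.}
\end{equation}

\noindent\textbf{(B) Counting.} A run of length $L$ gives a principal submatrix of $T$ with constant diagonals. Its eigenvalues are the points of the band with angles $j\pi/(L+1)$, $1\leq j\leq L$. It becomes a direct summand when the two neighboring indices are deleted. By interlacing, an interval containing $s$ of these points contains at least $s-2$ eigenvalues of $\Gamma$. Similarly, deleting the indices $0$, $h$, $D$ and the inner runs leaves a matrix with all its eigenvalues in $I$. So at most $2(\ell+3)$ eigenvalues of $\Gamma$ lie outside $I$.

\medskip
After passing to a subsequence, either $\ell$ is bounded or $\ell\to\infty$.

\medskip
\noindent\textbf{Case 1: $\ell$ is bounded.} As $h\to\infty$, we have $c_2=1$. This forces $b_1\geq2$. Indeed, if $b_1=1$, then two non-adjacent neighbors of a vertex are both adjacent to its other $k-2\geq1$ neighbors, so $c_2\geq2$.

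Let $X$ be the set of eigenvalues in $I$ with angle $\varphi\in[h^{-1/2},2h^{-1/2}]$. By (B), $|X|\to\infty$. For $\theta\in X$ there are real $\alpha,\psi$ with $p_i=\alpha\sin(i\varphi+\psi)$ for $1\leq i\leq h$. We have $p_1=\theta/\sqrt k$ and $\sqrt{b_1}\,p_2=(\theta-a_1)p_1-\sqrt k$. Since $\theta\to r_1$, it follows that
\[
p_2-p_1\to\frac{r_1}{\sqrt k}-\frac{\sqrt k}{\sqrt{b_1}}=\frac{a_1(\sqrt{b_1}-1)+b_1-1}{\sqrt{kb_1}}>0.
\]
As $|p_2-p_1|\leq|\alpha|\varphi$, we get $h=O(\alpha^2)$. Also, for large $h$,
\[
\sum_{i=1}^h\sin^2(i\varphi+\psi)\geq\frac h2-\frac1{2\sin\varphi}\geq\frac h3.
\]
Hence $h^2=O(S(\theta))$.

Let $\Theta$ be the set of all conjugates of elements of $X$, so that $|\Theta|\to\infty$. If $\theta'\in\Theta\cap I$ has angle $\varphi'$, then (\ref{upper}) gives $h^2=O(D/\sin^4\varphi')$, so $\sin\varphi'\to0$. Thus $\Theta\cap I$ is the union of two sets of diameter $o(1)$, one at each end of $I$. By Lemma~\ref{nt}, each has $o(|\Theta|)$ elements. By (B), $\Theta\setminus I$ has $O(1)$ elements. This is a contradiction.

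\medskip
\noindent\textbf{Case 2: $\ell\to\infty$.} We may assume that the length of each inner run, divided by $\ell$, converges. Call an inner run \emph{long} if the limit is positive; at least one is long. Let $R>r_1$ be the largest right end of the band of a long run. Fix $\delta>0$ such that $[R-3\delta,R)$ contains no endpoint of a band, and let $X$ be the set of eigenvalues in $J=[R-2\delta,R-\delta]$. Every band with right end $R$ contains $J$, so (B) gives $\ell=O(|X|)$.

Since $\sqrt{b_i}-\sqrt{c_i}$ is non-increasing, the indices with $r_i\geq R$ form an interval $f<i<g$, where $h\leq f<g\leq D$. Moreover $b_f>c_f$, and $c_g>b_g$ if $g<D$.

\medskip
\noindent\textbf{Claim 1:} \emph{For $\theta\in X$ we have $p_f\geq(1+\delta/k)^h$ and $p_f^2\leq S(\theta)\leq e^{o(D)}p_f^2$.}

\medskip
Put $\lambda=\sqrt{c_f/b_f}<1$. For $0\leq i\leq f$, Lemma~\ref{pre} gives
\begin{align*}
c_i/\lambda+a_i+b_i\lambda&=k-(1-\lambda)(b_i-c_i/\lambda)\\
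&\leq k-(1-\lambda)(b_f-c_f/\lambda)=r_f\leq\theta-\delta.
\end{align*}
By (\ref{rec}), the ratios $q_i=u_{i+1}/u_i$ satisfy
\begin{equation}\label{ratio}
q_0=\theta/k,\qquad b_iq_i=\theta-a_i-c_i/q_{i-1}.
\end{equation}
By induction they are well defined for $0\leq i\leq f$, with $\lambda+\delta/k\leq q_i\leq k$. For $i<f$ we obtain $p_{i+1}/p_i=\sqrt{b_i/c_{i+1}}\,q_i\geq q_i/\lambda\geq1+\delta/k$. So $1=p_0<\cdots<p_f$, and $p_f\geq(1+\delta/k)^h$.

If $g<D$, run the same argument downwards from $D$, with the roles of $b_i$ and $c_i$ exchanged and with $\lambda=\sqrt{b_g/c_g}$. Here $b_D=0$, and $u_D\neq0$ because otherwise all $u_i$ would vanish. This gives $u_{i-1}/u_i\geq\lambda$ for $g\leq i\leq D$, and hence $|p_g|\geq\cdots\geq|p_D|$.

Among the steps $f<i<g$, those with $r_i>R$ belong to inner runs that are not long, so there are $o(\ell)$ of them. The others form boundedly many runs whose bands contain $\theta$. By (A), $|p_i|\leq e^{o(\ell)}D^{O(1)}p_f=e^{o(D)}p_f$ for $f\leq i\leq g$. This bound therefore holds for all $i$, and Claim 1 follows.

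\medskip
\noindent\textbf{Claim 2:} \emph{Conjugate elements of $X$ differ by $o(1)$.}

\medskip
Let $\theta<\theta'$ be conjugate elements of $X$. By (\ref{ratio}) and induction, $q_i(\theta')\geq q_i(\theta)+(\theta'-\theta)/k$ for $0\leq i\leq f$. Since $0<q_i(\theta)\leq k$ and $f\geq h$, we get
\[
\Bigl(1+\frac{\theta'-\theta}{k^2}\Bigr)^{2h}\leq\frac{p_f(\theta')^2}{p_f(\theta)^2}\leq e^{o(D)}\frac{S(\theta')}{S(\theta)}=e^{o(D)}.
\]
As $D=O(h)$, Claim 2 follows.

\medskip
Let $\Theta$ be the set of all conjugates of elements of $X$. If $\Theta$ does not meet $I$, then $|\Theta|\leq2(\ell+3)$ by (B). If it does, then Claim 1 and (\ref{upper}) give $(1+\delta/k)^{2h}\leq e^{O(\ell)}D^5$. Together with $D=O(h)$, this yields $|\Theta|\leq D+1=O(\ell)$. In both situations $|\Theta|=O(\ell)=O(|X|)$, and $|\Theta|\geq|X|\to\infty$. But Claim 2 and Lemma~\ref{nt} give $|X|=o(|\Theta|)$. This contradiction completes the proof.
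\end{proof}

The bound in Theorem~\ref{valency} is exponential only because of Ramsey's theorem. This suggests the following.

\medskip
\noindent\textbf{Question:} What is the true order of growth, as a function of $C$, of the largest valency of a distance-regular graph with $D\geq5$ and $\frac{b_2}{c_2}\leq C$?

\begin{thebibliography}{99}

\bibitem{bdkm} S. Bang, A. Dubickas, J. H. Koolen and V. Moulton, There are only finitely many distance-regular graphs of fixed valency greater than two, \emph{Adv. Math.} 269 (2015), 1--55; arXiv:0909.5253.

\bibitem{bkm} S. Bang, J. H. Koolen and V. Moulton, Two theorems concerning the Bannai--Ito conjecture, \emph{European J. Combin.} 28 (2007), 2026--2052.

\bibitem{bi} E. Bannai and T. Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, Menlo Park, 1984.

\bibitem{bi2} E. Bannai and T. Ito, On distance-regular graphs with fixed valency III, \emph{J. Algebra} 107 (1987), 43--52; IV, \emph{European J. Combin.} 10 (1989), 137--148.

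\bibitem{bcn} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{dkt} E. R. van Dam, J. H. Koolen and H. Tanaka, Distance-regular graphs, \emph{Electron. J. Combin.} (2016), Dynamic Survey DS22; arXiv:1410.6294.

\bibitem{es} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{kivva} B. Kivva, On the spectral gap and the automorphism group of distance-regular graphs, arXiv:1912.10571.

\bibitem{kp} J. H. Koolen and J. Park, A note on distance-regular graphs with a small number of vertices compared to the valency, \emph{European J. Combin.} 34 (2013), 935--940.

\bibitem{pkm} J. Park, J. H. Koolen and G. Markowsky, There are only finitely many distance-regular graphs with valency $k$ at least three, fixed ratio $\frac{k_2}{k}$ and large diameter, \emph{J. Combin. Theory Ser. B} 103 (2013), 733--741. Our comments refer to the version arXiv:1012.2632.

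\end{thebibliography}

\end{document}
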